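# The General Unification Type Is Modular, but Only for the Restricted Instantiation Preorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the combination results of Schmidt-Schauß and of Baader and Schulz, a disjoint union of equational theories that are finitary for general unification is again finitary. These results do not say whether the union has minimal complete sets of unifiers when a component is infinitary, and they concern only the restricted instantiation preorder. Baader and Fernández Gil recently posed both extensions as an open problem. We settle both. Our main theorem states that, for the restricted preorder, the general unification type of a disjoint union of arbitrary theories is the worst of the types of its components (with unitary counted as finitary). For the unrestricted preorder this fails: two finitary theories can have a union that is not finitary, and a finitary and an infinitary theory can have a union of type zero. It also fails, for both preorders, for elementary unification and for unification with constants. Thus exactly one of these six notions of unification type is modular. Finally, we exclude unrestricted type zero for all disjoint unions of theories from a large class of regular theories.

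## 1. Introduction

When Plotkin [Plo72] built equational axioms into unification, he replaced most general unifiers by minimal complete sets of unifiers. Such sets may be infinite, as for associativity, and they may fail to exist [FH86]. Accordingly, a theory is called finitary, infinitary, or of type zero.

Applications rarely involve a single theory. They use several theories over disjoint signatures, together with free function symbols. After work on special cases by Herold [Her86], Tidén [Tid86], Yelick [Yel87], and others, Schmidt-Schauß [Sch89] gave a combination method for arbitrary disjoint theories. Baader and Schulz [BS96] identified unification with linear constant restrictions as the right requirement on the components. Their method transfers both decidability and the existence of finite complete sets to the union.

This leaves the upper half of the hierarchy open. A finite complete set is made minimal by deleting redundant elements, but an infinite one need not have a minimal complete subset. The usual way of excluding type zero is to rule out infinite descending chains of substitutions [BHS89]. This works when all components have finite congruence classes, but it fails in very simple combinations. If $+$ is associative, commutative, and idempotent and $f$ is free, then the substitutions $\{x\mapsto f(y_1)+\dots+f(y_n)\}$ form an infinite descending chain.

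A second gap concerns the preorder. The results above use the *restricted* instantiation preorder, which compares substitutions on the variables of the problem. Baader and Fernández Gil [BF26] showed that the *unrestricted* preorder, which compares them on all variables, can make the type better or worse. They treat elementary unification, and ask whether the combination results extend to type infinitary or to the unrestricted preorder.

We answer the first question positively, with no assumption on the identities (Theorem 4.5). The proof uses the decomposition of Baader and Schulz. The new point is that, once degenerate outputs are discarded, each branch of this decomposition reflects the instantiation preorder. The union therefore has a complete set of unifiers that is a finite union of antichains. We answer the second question negatively (Theorems 6.2 and 6.3), and give two positive results that survive (Proposition 5.1 and Theorem 5.8). The second of these also repairs a step in [BF26] (Remark 5.4).

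Sections 2 and 3 fix the terminology, and Table 1 lists the results. Section 4 proves the main theorem. Section 5 contains the upper bounds for the unrestricted preorder, and Section 6 the counterexamples. Section 7 concludes.

## 2. Equational theories and their unions

A *free* theory is a countable signature without identities. We write $\Omega$ for the free theory with infinitely many symbols of each arity. All other signatures are finite, and all theories are non-trivial. The set $V$ of variables is countably infinite. A theory is *regular* if the two sides of each identity contain the same variables, and *finite* if all its congruence classes are finite.

We use the names of [BF26, Section 2]. The letters $\mathsf A,\mathsf C,\mathsf U,\mathsf I,\mathsf D,\mathsf h$ stand for associativity, commutativity, a unit, idempotency, distributivity, and homomorphisms. The theories of Abelian groups and Boolean rings are $\mathsf{AG}$ and $\mathsf B$. The theories $\mathcal{EL}$, $\mathcal{FL}_0$, and $\mathsf K$ axiomatize equivalence in the logics of these names. In addition, $\mathsf G$ is the theory of groups.

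### 2.1. Free algebras and supports

Let $F_E(Z)$ be the free $E$-algebra with set of generators $Z$. A set $S\subseteq Z$ *supports* $a\in F_E(Z)$ if any two homomorphisms into a model of $E$ that agree on $S$ agree on $a$.

If $S$ and $T$ support $a$, then so does $S\cap T$. Indeed, given $h,h'$ that agree on $S\cap T$, compare both with the homomorphism that equals $h$ on $S$ and $h'$ on $Z\setminus S$. Hence $a$ has a least support $\operatorname{supp}(a)$, which is finite. For regular $E$, it is the set of generators occurring in any term for $a$.

The following two facts are seen by retracting the larger set of generators onto the smaller one.

- **(F1)** If $\operatorname{supp}(a)\subseteq Z_0\subseteq Z$ and $Z_0\ne\emptyset$, then $a$ is represented by a term over $Z_0$.
- **(F2)** An injection $Z_0\to Z$ with $Z_0\neq\emptyset$ induces a homomorphism $F_E(Z_0)\to F_E(Z)$ that has a left inverse and maps non-generators to non-generators.

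### 2.2. Disjoint unions

Let $E=E_1\cup\dots\cup E_m$, where the signatures $\Sigma_i$ of the components are pairwise disjoint, and let $F:=F_E(V)$. The following description of $F$ is the free amalgamated product of [BS98]. We include the short proof.

**Lemma 2.1.** *There are a partition $F=V\uplus N_1\uplus\dots\uplus N_m$ and a rank function $F\to\mathbb N$ with the following properties.*

1. *The $\Sigma_i$-reduct of $F$ is the free $E_i$-algebra over $B_i:=F\setminus N_i$. We write $\operatorname{supp}_i$ for supports in this reduct.*
2. *If $a\in N_i$, then the elements of $\operatorname{supp}_i(a)$ have smaller rank than $a$.*
3. *If $E_j$ is free, $h\in\Sigma_j$, and $i\ne j$, then $h(a_1,\dots,a_n)$ belongs to $N_j$ and to none of the sets $\operatorname{supp}_i(a_\ell)$.*

*Proof.* Put $N_i^0:=\emptyset$ and $B_i^k:=V\cup\bigcup_{j\ne i}N_j^k$. Let $N_i^{k+1}$ be the set of non-generators of $F_{E_i}(B_i^k)$. By (F2), we can regard $N_i^k$ as a subset of $N_i^{k+1}$, and we take the new elements to be distinct from all others. Let $N_i:=\bigcup_kN_i^k$. The rank of an element is the stage at which it appears.

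For each $i$, the set $A:=V\cup\bigcup_jN_j$ is the union of the chain of algebras $F_{E_i}(B_i^k)$. It is thus a free $E_i$-algebra over $A\setminus N_i$. So $A$ is a model of $E$ generated by $V$. A map from $V$ into a model of $E$ extends stage by stage: on $N_i^{k+1}$, use the $\Sigma_i$-homomorphism determined by the values on $B_i^k$. The result is a homomorphism for every $\Sigma_i$. Hence $A\cong F$, which proves (1) and (2).

For (3), let $b:=h(a_1,\dots,a_n)$. The $\Sigma_j$-reduct is a term algebra, so $b\in N_j$ and $b\neq a_\ell$. If $a_\ell\in N_j$, then $\operatorname{supp}_i(a_\ell)=\{a_\ell\}$. Otherwise $a_\ell\in\operatorname{supp}_j(b)$, and by (2) all elements of $\operatorname{supp}_i(a_\ell)$ have smaller rank than $b$. ∎

## 3. Unification and unification types

A subset of a preordered set is *complete* if every element lies above one of its members. It is *minimal complete* if it is also an antichain. The preordered set is *finitary* if it has a finite minimal complete subset, *infinitary* if it has an infinite one, and of type *zero* if it has none. Thus "finitary" includes the empty case and the *unitary* case of a single element. Types are ordered by

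$$\text{finitary}<\text{infinitary}<\text{zero}.$$

Type zero is excluded exactly if every element lies above a minimal one. A complete subset has the same type as the whole set.

A unification problem $\Gamma$ is a finite set of equations, and its unifiers are the substitutions that solve it modulo $E$. Substitutions have finite domain. For $W\subseteq V$, we write $\sigma\le^W\theta$ if some substitution $\lambda$ satisfies $\lambda\sigma(x)\approx_E\theta(x)$ for all $x\in W$. The *restricted* and *unrestricted* types of $\Gamma$ are the types of its set of unifiers under $\le^{\operatorname{Var}(\Gamma)}$ and $\le^V$, respectively.

The type of a theory is the worst type of its problems. For *elementary* unification, terms use the signature of $E$. For unification *with constants*, free constants are added. For *general* unification, $\Omega$ is added. Together with the choice of preorder, this gives six notions of type. We call such a notion *modular* if the type of a disjoint union is always the maximum of the types of its components.

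| | restricted | unrestricted |
|---|---|---|
| elementary | no (Theorem 6.1) | no (Theorem 6.1) |
| with constants | no (Theorem 6.1) | no (Theorem 6.1) |
| general | **yes** (Theorem 4.5) | no (Theorems 6.2 and 6.3) |

*Table 1. Which notions of unification type are modular.*

A substitution *lives on* $W$ if it fixes all variables outside $W$ and maps $W$ to terms over $W$. We need the following observation from [BF26, Section 4].

**Lemma 3.1.** *If $\sigma$ lives on $W$, then $\sigma\le^W\theta$ iff $\sigma\le^V\theta$. Hence the two types of $\Gamma$ coincide if $\Gamma$ has a restricted complete set of unifiers that live on $\operatorname{Var}(\Gamma)$.*

*Proof.* Given a witness $\lambda$ for $\sigma\le^W\theta$, redefine it to agree with $\theta$ outside $W$. ∎

**Definition 3.2** ([BS96]). A problem with *linear constant restrictions*, or *lcr problem*, is a tuple $(\Gamma,X,C,<)$. Here $X$ and $C$ are disjoint finite sets of unknowns and free constants, not both empty, $\Gamma$ is a set of equations over $X\cup C$ in the signature of $E$, and $<$ is a linear order on $X\cup C$.

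A *solution* is a map $\sigma:X\cup C\to F_E(C\cup V)$ that fixes $C$, solves $\Gamma$, and satisfies

$$c\in\operatorname{supp}(\sigma(x))\ \Longrightarrow\ c<x\qquad(c\in C,\ x\in X).$$

For solutions, $\sigma\le\tau$ means that $\nu\sigma=\tau$ for some endomorphism $\nu$, which then fixes $C$. The *lcr type* of $E$ is the worst type of its lcr problems.

## 4. When the unification type is modular

This section uses only the restricted preorder, written $\le$. Only the values of a unifier on $X=\operatorname{Var}(\Gamma)$ matter here. We therefore view unifiers as maps $X\to F$, regard $X$ as disjoint from $V$, and allow any endomorphism of $F$ as an instantiation.

### 4.1. Combining solutions

We first recall the construction of [BS96]. Let $\Gamma$ be an elementary problem for $E=E_1\cup\dots\cup E_m$. Naming subterms by auxiliary unknowns does not change the preordered set of unifiers. So we may assume that $\Gamma=\Gamma_1\cup\dots\cup\Gamma_m$, where $\Gamma_i$ uses only symbols of $\Sigma_i$.

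A *pattern* $\gamma$ consists of

- an equivalence relation on $X$, whose set of classes we call $Y$;
- a decomposition $Y=Y_1\uplus\dots\uplus Y_m$; and
- a linear order $<$ on $Y$.

There are finitely many patterns. We identify maps on $Y$ with maps on $X$ that are constant on classes. Put $C_i:=Y\setminus Y_i$. Let $\mathcal P_\gamma$ be the product of the solution sets of the lcr problems $(\Gamma_i,Y_i,C_i,<)$ for $E_i$, ordered componentwise.

Fix injections $\iota_1,\dots,\iota_m:V\to V$ whose ranges partition $V$. For $p=(\sigma_1,\dots,\sigma_m)\in\mathcal P_\gamma$, define a map $\eta:Y\to F$ and $\Sigma_i$-homomorphisms $\varphi_i:F_{E_i}(C_i\cup V)\to F$ by

$$\varphi_i(v)=\iota_i(v)\ \ (v\in V),\qquad \varphi_i(c)=\eta(c)\ \ (c\in C_i),\qquad \eta(y)=\varphi_i\sigma_i(y)\ \ (y\in Y_i).$$

This is a recursion along $<$, because the support of $\sigma_i(y)$ contains only constants below $y$. For every $i$, we have $\eta=\varphi_i\sigma_i$ on all of $Y$. Thus $\eta$ is a unifier of $\Gamma$, which we denote by $\Phi_\gamma(p)$.

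The instances of this unifier can be recognized one component at a time.

**Lemma 4.1.** *Let $\theta:Y\to F$. Then $\Phi_\gamma(p)\le\theta$ iff for each $i$ there is a $\Sigma_i$-homomorphism $\mu_i:F_{E_i}(C_i\cup V)\to F$ with $\mu_i\sigma_i=\theta$ on $Y$. In this case, a witness $\lambda$ is given by $\lambda(\iota_i(v)):=\mu_i(v)$.*

*Proof.* If $\lambda\eta=\theta$, take $\mu_i:=\lambda\varphi_i$.

Conversely, define $\lambda$ as stated. We show $\lambda\eta(y)=\theta(y)$ by induction along $<$. Let $y\in Y_i$. The homomorphisms $\lambda\varphi_i$ and $\mu_i$ agree on $V$. For $c\in C_i$ with $c<y$, induction gives $\lambda\varphi_i(c)=\lambda\eta(c)=\theta(c)=\mu_i(c)$. So they agree on the support of $\sigma_i(y)$, and $\lambda\eta(y)=\mu_i\sigma_i(y)=\theta(y)$. ∎

In particular, $\Phi_\gamma$ is monotone: if $q=(\tau_1,\dots,\tau_m)$ and $\nu_i\tau_i=\sigma_i$, then the maps $\varphi_i\nu_i$ show that $\Phi_\gamma(q)\le\Phi_\gamma(p)$.

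Call $p\in\mathcal P_\gamma$ *proper* if $\Phi_\gamma(p)$ is injective on $Y$.

**Lemma 4.2.** *For each pattern $\gamma$, let $\mathcal M_\gamma$ be a complete subset of $\mathcal P_\gamma$. Then the unifiers $\Phi_\gamma(p)$, for all $\gamma$ and all proper $p\in\mathcal M_\gamma$, form a complete set of unifiers of $\Gamma$.*

*Proof.* Given a unifier $\theta$, define $\gamma$ as follows. Two unknowns are equivalent iff $\theta$ gives them the same value. A class $y$ belongs to $Y_i$ if $\theta(y)\in N_i$, and to $Y_1$ if $\theta(y)\in V$. The classes are ordered by the ranks of their values, with ties broken arbitrarily.

Then $\theta$ maps $C_i$ injectively into the countably infinite set $B_i$. Hence there is a bijection $B_i\to C_i\cup V$ that sends each $\theta(c)$ to $c$. It extends to a $\Sigma_i$-isomorphism $\psi_i:F\to F_{E_i}(C_i\cup V)$.

The map $\psi_i\theta$ solves $\Gamma_i$, and it obeys the constant restrictions. Indeed, suppose that $\theta(c)\in\operatorname{supp}_i(\theta(y))$ with $c\in C_i$ and $y\in Y_i$. Since $\theta(c)\neq\theta(y)$, we have $\theta(y)\in N_i$, and Lemma 2.1(2) yields $c<y$.

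Choose $p\in\mathcal M_\gamma$ below $(\psi_1\theta,\dots,\psi_m\theta)$, say $\nu_i\sigma_i=\psi_i\theta$. Lemma 4.1, applied to the maps $\psi_i^{-1}\nu_i$, gives $\Phi_\gamma(p)\le\theta$. Since $\theta$ is injective on $Y$, so is $\Phi_\gamma(p)$. ∎

### 4.2. Proper combinations reflect the preorder

Comparing two combined unifiers can involve the identities of all components. The next lemma shows that, within one pattern, this creates no new comparabilities between proper tuples.

**Lemma 4.3.** *Let $p,q\in\mathcal P_\gamma$, where $p$ is proper. If $\Phi_\gamma(q)\le\Phi_\gamma(p)$, then $q\le p$.*

*Proof.* Let $\sigma_i$, $\varphi_i$, and $\eta$ be the maps belonging to $p$. We show by induction along $<$ that

$$\eta(y)\in N_i\cup\iota_i(V)\qquad\text{for } y\in Y_i.\tag{1}$$

Let $Z:=V\cup\{c\in C_i\mid c<y\}$. By induction, the values $\eta(c)$ for $c\in Z\cap C_i$ lie in $B_i\setminus\iota_i(V)$. They are pairwise distinct because $p$ is proper. So $\varphi_i$ maps $Z$ injectively into $B_i$. By (F1), $\sigma_i(y)$ lies in $F_{E_i}(Z)$, and there are three cases.

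- If $\sigma_i(y)$ is a non-generator, then $\eta(y)\in N_i$ by (F2).
- If $\sigma_i(y)\in V$, then $\eta(y)\in\iota_i(V)$.
- If $\sigma_i(y)=c\in C_i$, then $\eta(y)=\eta(c)$, which contradicts properness.

This proves (1).

By (1) and properness, $\varphi_i$ maps all of $C_i\cup V$ injectively into $B_i$. It therefore has a left inverse $\rho_i$ by (F2). Let $q=(\tau_1,\dots,\tau_m)$. Lemma 4.1 provides $\mu_i$ with $\mu_i\tau_i=\eta=\varphi_i\sigma_i$. Then $\rho_i\mu_i\tau_i=\sigma_i$ for all $i$, that is, $q\le p$. ∎

For the lower bound, we encode constant restrictions by free symbols as in [BS96], and check that this preserves the type.

**Lemma 4.4.** *Assume that $E_m=\Omega$ and $i<m$. For every lcr problem for $E_i$, there is an elementary problem for $E$ of the same type.*

*Proof.* Given $(\Gamma_i,X,C,<)$, treat all elements of $Y:=X\cup C$ as unknowns. Add the equations $x=x$ for $x\in X$ and

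$$c=h_c(x_1,\dots,x_k)\qquad(c\in C),$$

where $x_1,\dots,x_k$ are the elements of $X$ below $c$ and the $h_c$ are distinct free symbols.

Let $\gamma$ be the pattern without identifications that has $Y_i=X$, $Y_m=C$, and order $<$. Each component problem other than the $i$-th has exactly one solution. So $\mathcal P_\gamma$ can be identified with the solution set of the given lcr problem. For every unifier $\theta$, the condition of Lemma 4.1 holds for these other components: let $\mu_j$ agree with $\theta$ on $C_j$.

By Lemma 2.1(3), a unifier $\theta$ maps $C$ injectively into $N_m\subseteq B_i$, and $\theta(c)\notin\operatorname{supp}_i(\theta(x))$ whenever $x<c$. Define $\psi_i$ as in the proof of Lemma 4.2. Then $\psi_i\theta$ is a solution, and $\Phi_\gamma(\psi_i\theta)\le\theta$ by Lemma 4.1. Hence the image of $\Phi_\gamma$ is complete.

For every solution $\sigma$, the associated map $\varphi_i$ sends $C$ injectively into $N_m$ and $V$ injectively into $V$. So it has a left inverse. As at the end of the previous proof, $\Phi_\gamma(\tau)\le\Phi_\gamma(\sigma)$ then implies $\tau\le\sigma$. Thus $\Phi_\gamma$ preserves and reflects the preorder and has a complete image, so the two types agree. ∎

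**Theorem 4.5.** *Let $E_1,\dots,E_n$ be equational theories over pairwise disjoint signatures. For the restricted instantiation preorder, the following coincide:*

1. *the general unification type of $E_1\cup\dots\cup E_n$;*
2. *the maximum of the general unification types of the $E_i$;*
3. *the maximum of the lcr types of the $E_i$.*

*Proof.* Add $\Omega$ as a last component. Its lcr type is finitary: if the syntactic most general unifier violates a constant restriction, then so do all its instances. By Lemma 4.4, (1) is at least (3).

For the converse, assume that (3) is not zero, and consider a problem $\Gamma$. Let $\mathcal M_\gamma$ be the product of minimal complete sets of the component problems. This is a complete antichain in $\mathcal P_\gamma$. By Lemma 4.3,

$$\mathcal S_\gamma:=\{\Phi_\gamma(p)\mid p\in\mathcal M_\gamma\text{ is proper}\}$$

is an antichain. By Lemma 4.2, $\mathcal S:=\bigcup_\gamma\mathcal S_\gamma$ is complete.

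A strictly descending chain in $\mathcal S$ meets each of the finitely many sets $\mathcal S_\gamma$ at most once. Hence every element of $\mathcal S$ lies above a minimal one, and $\Gamma$ is not of type zero. If (3) is finitary, then $\mathcal S$ is finite.

Thus (1) and (3) coincide. Applying this to each $E_i$ alone shows that (2) and (3) coincide. ∎

Disjointness is needed: $\mathsf A$ is infinitary and $\mathsf I$ is finitary, but $\mathsf{AI}$ has type zero.

### 4.3. Applications

Lawrence showed that groups are infinitary for elementary unification (see [AL94]). Theorem 4.5 reduces the case with free function symbols to standard facts about free groups [LS77].

**Proposition 4.6.** *The general unification type of $\mathsf G$ is infinitary.*

*Proof.* The solutions of $xc=cx$ with $c<x$ are the powers of $c$, which form an infinite antichain. It remains to exclude lcr type zero.

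Call a solution $\sigma$ *onto* if $\sigma(X)\cup C$ generates $F_{\mathsf G}(C\cup Z)$ for some $Z\subseteq V$. Then $|Z|\le|X|$. We claim that every solution $\theta$ lies above an onto solution.

Let $c_1<\dots<c_k$ be the constants, let $H$ be the subgroup generated by $\theta(X)\cup C$, and put $H_j:=H\cap F_{\mathsf G}(V\cup\{c_1,\dots,c_j\})$. By the Kurosh subgroup theorem, $(K\cap A)*(K\cap B)$ is a free factor of any subgroup $K$ of a free product $A*B$. Hence $H_{j-1}*\langle c_j\rangle$ is a free factor of $H_j$. Extending bases step by step gives a basis $C\uplus D$ of $H$ with $H_j\subseteq\langle D,c_1,\dots,c_j\rangle$ for all $j$. Write the elements $\theta(x)$ in this basis and rename $D$ to variables. This yields an onto solution below $\theta$.

Now choose an onto solution $\sigma\le\theta$ with $|Z|$ maximal. Let $\tau\le\sigma$, and let $\tau'\le\tau$ be onto, with variable set $Z'$. The instantiation taking $\tau'$ to $\sigma$ maps $F_{\mathsf G}(C\cup Z')$ onto $F_{\mathsf G}(C\cup Z)$. Since $|Z'|\le|Z|$ and free groups of finite rank are Hopfian, it is an isomorphism. So $\sigma\le\tau'\le\tau$, and $\sigma$ is minimal. ∎

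For general unification, $\mathsf C$, $\mathsf{AC}$, $\mathsf{ACU}$, $\mathsf{ACI}$, $\mathsf{ACUI}$, $\mathsf{AG}$, and $\mathsf B$ are finitary, while $\mathsf A$ and $\mathsf D$ are infinitary [BSn01]. The theory $\mathsf I$ is finitary [Hul80]. The theories $\mathsf{AI}$, $\mathcal{EL}$, $\mathcal{FL}_0$, $\mathsf{ACUh}$, and $\mathsf K$ have elementary type zero (see [BF26]), and hence lcr type zero.

**Corollary 4.7.** *Consider any disjoint union of copies of these theories and of $\mathsf G$. Its general unification type is zero if $\mathsf{AI}$, $\mathcal{EL}$, $\mathcal{FL}_0$, $\mathsf{ACUh}$, or $\mathsf K$ occurs. Otherwise, it is infinitary if $\mathsf A$, $\mathsf D$, or $\mathsf G$ occurs, and finitary if none of them does.*

Under additional hypotheses, the result is effective.

**Corollary 4.8.** *Assume that general $E_i$-unification is decidable for each $i$. Assume also that each $E_i$ is finite or has an algorithm computing finite complete sets for lcr problems. Then, given a general unification problem for the union, one can recursively enumerate a minimal complete set of unifiers.*

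*Proof.* Decidability of general unification transfers to disjoint unions [BS96]. So equality, matching, and $\le$ are decidable in the union.

For each component problem, take the set of all solutions if $E_i$ is finite, and the computed set otherwise. For $\Omega$, use syntactic unification. The combinations of these solutions form a complete set $\mathcal S$ by Lemma 4.2.

Let $\theta$ be a unifier and $\Phi_\gamma(p)\le\theta$. By Lemma 4.1, every term for $\sigma_i(y)$ matches $\theta(y)$ when the elements of $C_i$ are read as variables. If $E_i$ is finite, then Lemma 2.1(1) implies that the $\Sigma_i$-terms matching $\theta(y)$ have boundedly many occurrences of function symbols. A bound is found by testing $k=0,1,2,\dots$, because a matching term with $k+1$ occurrences can be generalized to one with $k$.

We can thus compute, up to equivalence, the finitely many elements of $\mathcal S$ below $\theta$. The unifier $\theta$ is minimal iff it is equivalent to all of them. Now run through all unifiers, and output the minimal ones that are not equivalent to an earlier output. ∎

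This applies, for example, to the disjoint union of $\mathsf A$, $\mathsf{ACU}$, and $\mathsf B$.

## 5. Upper bounds in the unrestricted setting

We give two conditions on the components that bound the unrestricted type of a union. Both are also needed in Section 6.

### 5.1. Retractive solutions

Call a solution $\sigma$ of an lcr problem *retractive* if some endomorphism fixes $\sigma(X)\cup C$ pointwise and has its image in the subalgebra generated by this set.

**Proposition 5.1.** *If all lcr problems for the components have finite complete sets of retractive solutions, then their disjoint union is finitary for general unification under the unrestricted preorder.*

*Proof.* The additional component $\Omega$ satisfies the hypothesis, since idempotent most general unifiers are retractive. Let $X_0$ be the set of unknowns of a problem before auxiliary unknowns are introduced. We may assume $X_0\ne\emptyset$. Lemma 4.2 gives a finite restricted complete set of unifiers $\eta=\Phi_\gamma(\sigma_1,\dots,\sigma_m)$, where each $\sigma_i$ has a retraction $\kappa_i$.

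Apply Lemma 4.1 to $\theta=\eta$ and $\mu_i=\varphi_i\kappa_i$. The resulting endomorphism $\lambda$ satisfies $\lambda\eta=\eta$. It maps $V$ into the subalgebra generated by $\eta(Y)$, which is already generated by $\eta(X_0)$. So $\lambda(v)=\eta(t_v)$ for terms $t_v$ over $X_0$.

Let $\eta'$ be the instance of $\eta|_{X_0}$ obtained by replacing each $v$ with $t_v$. Then $\eta\eta'=\lambda\eta=\eta$ on $X_0$. Thus $\eta'$ is equivalent to $\eta$ under the restricted preorder and lives on $X_0$. Lemma 3.1 finishes the proof. ∎

**Corollary 5.2.** *The theory $\mathsf B$ is finitary for general unification under the unrestricted preorder.*

*Proof.* We use Boole's method of successive elimination (see [MN89]). Write a solvable lcr problem as one equation $t_n=1$ over $z_1<\dots<z_n$. Let $t_{k-1}$ be the disjunction of $t_k[z_k:=0]$ and $t_k[z_k:=1]$ if $z_k$ is an unknown, and their conjunction if $z_k$ is a constant.

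By downward induction, every solution maps every $t_k$ to $1$. For a constant $z_k$, this uses that the values of $z_1,\dots,z_{k-1}$ do not depend on $z_k$. In particular, $t_0=1$.

For each unknown $z_k$, take a new variable $v_k$ and put

$$\sigma(z_k):=v_k+1+t_k(\sigma(z_1),\dots,\sigma(z_{k-1}),v_k).$$

In the two-element ring, this keeps $v_k$ if that makes $t_k$ true and negates it otherwise. Upward induction gives $\sigma(t_k)=1$, so $\sigma$ is a solution. For every solution $\theta$, the map $v_k\mapsto\theta(z_k)$ takes $\sigma$ to $\theta$. Hence $\{\sigma\}$ is complete. Taking $\theta=\sigma$ and mapping all other variables to $0$ shows that $\sigma$ is retractive. ∎

### 5.2. Regular theories

For regular theories, the search for a minimal unifier can be confined to a fixed finite set of variables.

**Lemma 5.3.** *Let $E$ be regular, and let $\tau\le^V\sigma$ be unifiers of $\Gamma$, where $\sigma$ lives on a finite set $W\supseteq\operatorname{Var}(\Gamma)$. Then some unifier $\tau'\le^V\tau$ lives on $W$.*

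*Proof.* Let $\lambda\tau\approx_E\sigma$, and let $\tau$ live on the finite set $W'\supseteq W$. For $x\in W'\setminus W$, we have $\lambda\tau(x)\approx_Ex$. By regularity, there is $z_x\in W'$ with $\operatorname{Var}(\lambda(z_x))=\{x\}$.

The variables $z_x$ are pairwise distinct. None of them occurs in $\tau(w)$ for $w\in W$, since $\operatorname{Var}(\sigma(w))\subseteq W$. Hence the terms $\tau(w)$ for $w\in W$ contain at most $|W|$ variables altogether. Rename these variables injectively into $W$, and let $\tau'$ be the resulting substitution that lives on $W$. It is a unifier with $\tau'\le^W\tau$, and Lemma 3.1 applies. ∎

**Remark 5.4.** The idea of this lemma comes from [BF26, Section 6.1], where it is claimed that $\tau'$ can be chosen *equivalent* to $\tau$. This stronger claim fails in the presence of a unit. In $\mathsf{ACU}$, we have $\tau:=\{x\mapsto f(x,w)\}\le^V\{w\mapsto0\}$. If $\tau'$ lives on $\{w\}$ and $\mu\tau\approx\tau'$, then $f(\mu(x),\tau'(w))\approx x$. So $\tau'(w)$ is ground, and $\tau'\not\le^V\tau$. Lemma 5.3 suffices for excluding type zero, so the unification types reported in [BF26] are not affected.

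An element $a$ of an algebra is a *factor* of $b$ if $b$ arises from $a$ by zero or more steps $u\mapsto f(\dots,u,\dots)$, with arbitrary other arguments. Homomorphisms preserve this relation.

**Definition 5.5.** A regular theory $E$ is *tame* if $F_E(V)$ has the following properties.

- **(T1)** Every element has finitely many factors.
- **(T2)** For every $b$ and all non-ground $a_1,\dots,a_n$, only finitely many $t\in F_E(\{x_1,\dots,x_n\})$ satisfy $t(a_1,\dots,a_n)=b$.
- **(T3)** The only non-ground factor of a variable is the variable itself.

Finite theories are tame, including $\mathsf A$, $\mathsf C$, $\mathsf{AC}$, $\mathsf D$, and all free theories. They are regular [BHS89], factors are represented by subterms of finitely many terms, and the class of a variable is a singleton.

The theories $\mathsf{AI}$, $\mathsf{ACI}$, and $\mathsf{ACUI}$ are tame because their finitely generated free algebras are finite and $x$ is the only element with support $\{x\}$.

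For $\mathcal{EL}$ and $\mathcal{FL}_0$, the role depth of the normal form of $b$ bounds that of its factors and of the elements $t$ in (T2). Over finitely many variables, there are only finitely many elements of bounded depth, so these theories are tame. The same argument applies to $\mathsf{ACU}$ and $\mathsf{ACUh}$, where the number of variable occurrences is bounded as well.

For the rest of this section, $E$ is a disjoint union of tame theories. An element of $F$ is *ground* if it contains no variable, and *$i$-ground* if its $i$-support is empty. Let $b=f(a_1,\dots,a_n)$ with $f\in\Sigma_i$. Regularity and (T3) leave two possibilities.

- **(a)** $b\in N_i$. Then each $a_\ell$ lies in $\operatorname{supp}_i(b)$, or lies in $N_i$ and has its $i$-support contained in $\operatorname{supp}_i(b)$.
- **(b)** $b\in B_i$. Then each $a_\ell$ equals $b$ or is $i$-ground. Since $b$ is a free generator of the reduct, the equation remains true when $b$ is replaced throughout by any other element.

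Define the *depth* $\delta$ to be $-1$ on ground elements and $0$ on $V$. For non-ground $b\in N_i$, put $\delta(b):=1+\max\{\delta(a)\mid a\in\operatorname{supp}_i(b)\}$.

**Lemma 5.6.** *Every $b\in F$ has finitely many factors. If $a$ is a non-ground factor of $b$, then $\delta(a)\le\delta(b)$. In the case of equality, $a$ and $b$ lie in the same part of the partition of Lemma 2.1.*

*Proof.* The statements about depth hold for a single step by (a) and (b), and hence in general.

Let $U$ consist, for all $i$, of the $i$-ground factors of a variable in the $\Sigma_i$-reduct. This set is finite by (T1), and closed under factors by (a) and (b). The factors of $v\in V$ lie in $U\cup\{v\}$.

For $b\in N_i$, take the union of $U$, the factors of $b$ in the $\Sigma_i$-reduct, and all factors of elements of $\operatorname{supp}_i(b)$. By (a) and (b), this set is closed under factors. It is finite by (T1) and induction on the rank. ∎

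The next lemma controls collapses across the layers of a term.

**Lemma 5.7.** *Let $W$ be finite, and let $e_0,e_1,\dots$ be endomorphisms of $F_E(W)$ with $e_ie_j=e_i$ for all $i<j$. Then there is an infinite subsequence on which $e_ke_j=e_k$ holds for all $j$ and $k$.*

*Proof.* Pass to a subsequence on which the following do not depend on $i$: whether $e_i(w)$ is ground, which part contains $e_i(w)$, and whether $\delta(e_i(v))<\delta(e_i(w))$. We establish $e_ke_j(w)=e_k(w)$ for one $w\in W$ at a time, in order of increasing depth of $e_i(w)$, thinning out the sequence as needed.

If the $e_i(w)$ are ground, then $e_j(w)=e_ie_j(w)=e_i(w)$ for $i<j$, so they are all equal. If they are variables, we may assume that they are all equal. In both cases, $e_ke_j(w)=e_ke_{k+1}(w)=e_k(w)$.

Otherwise, the $e_i(w)$ are non-ground elements of some $N_c$. Let $L$ be the set of variables whose images have smaller depth. We already have $e_ke_j=e_k$ on $L$ for all $j,k$. So all $e_i$ have the same kernel on the elements whose variables lie in $L$.

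Choose a representative of each class of this kernel that $e_0$ maps to a factor of $e_0(w)$. If the image is ground, choose the image itself. Let $A$ consist of these finitely many representatives and of $W\setminus L$. Let $Q$ be the set of those elements of the $\Sigma_c$-subalgebra generated by $A$ that $e_0$ maps to factors of $e_0(w)$.

The set $Q$ is finite by (T2) and Lemma 5.6. Here the $c$-ground members of $A$ can be omitted as generators, and the images of the others are not $c$-ground. We may therefore assume that $e_1,e_2,\dots$ all have the same kernel on $Q$. Write $t\equiv t'$ if $e_k(t)=e_k(t')$ for all $k\ge1$. This equation then also holds for $k=0$, since $e_0=e_0e_1$.

Fix $j\ge2$ and a term representing $e_j(w)$. For each subterm $t$ and $i\in\{0,1\}$, the element $e_i(t)$ is a factor of $e_ie_j(w)=e_i(w)$. We show by induction on $t$ that $t\equiv q$ for some $q\in Q$.

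- If all variables of $t$ lie in $L$, take the representative of its class.
- If $t\in W\setminus L$, take $q=t$.
- If $t=f(t_1,\dots,t_n)$ with $f\in\Sigma_c$ and $t_\ell\equiv q_\ell\in Q$, take $q=f(q_1,\dots,q_n)$.
- Otherwise, $t=f(t_1,\dots,t_n)$ with $f\in\Sigma_d$ for some $d\ne c$, and $t$ contains a variable outside $L$. By Lemma 5.6, $e_1(t)$ has the same depth as $e_1(w)$ and lies in $N_c\subseteq B_d$. So case (b) applies to $e_1(t)$. If $e_1(t_\ell)$ is $d$-ground, then all variables of $t_\ell$ have ground images, and $e_k(t_\ell)=e_1(t_\ell)$ for all $k$. The remaining arguments, of which there is at least one, have the same image under $e_1$. By induction and the assumption on the kernels, they are all $\equiv$-equivalent to one $q\in Q$. The last sentence of (b) gives $t\equiv q$.

In particular, $e_j(w)\equiv q$ for some $q\in Q$. Since $w\in Q$ and $e_1(q)=e_1e_j(w)=e_1(w)$, we get $q\equiv w$. Thus $e_ke_j(w)=e_k(w)$ for all $j,k\ge2$, and we discard $e_0$ and $e_1$. ∎

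**Theorem 5.8.** *A disjoint union of tame theories does not have unrestricted type zero, whether for elementary unification, unification with constants, or general unification.*

*Proof.* Free theories are tame, so it suffices to treat elementary unification. We first show that there is no infinite sequence $\sigma_0,\sigma_1,\dots$ of tuples over a fixed finite set of variables in which each tuple is a strict instance of the next.

Passing to a subsequence, we may assume that all tuples contain exactly the same set $W$ of variables. Write $\sigma_i=\lambda_i\sigma_{i+1}$. By regularity, $\lambda_i$ restricts to an endomorphism of $F_E(W)$. Put $\lambda_{ij}:=\lambda_i\cdots\lambda_{j-1}$ for $i<j$.

Each $\lambda_{ij}(w)$ is a factor of an entry of $\sigma_i$. By Lemma 5.6, there are thus only finitely many maps $\lambda_{ij}$ for fixed $i$. A diagonal argument yields a subsequence on which $\lambda_{ij}=e_i$ depends only on $i$. Then

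$$\sigma_i=e_i\sigma_j\quad\text{and}\quad e_i=e_ie_j\qquad\text{for } i<j.$$

Take $j<k<\ell$ in the subsequence provided by Lemma 5.7. Then $\sigma_k=e_k\sigma_\ell=e_ke_j\sigma_\ell=e_k\sigma_j$, which contradicts strictness.

Now let $\theta$ be a unifier of $\Gamma$ that lives on a finite set $W\supseteq\operatorname{Var}(\Gamma)$. By what we have shown and Lemma 3.1, the unifiers below $\theta$ that live on $W$ have a $\le^V$-minimal element $\sigma$. If $\tau\le^V\sigma$ is any unifier, Lemma 5.3 gives a unifier $\tau'\le^V\tau$ that lives on $W$. Hence $\sigma\le^V\tau'\le^V\tau$, and $\sigma$ is minimal among all unifiers. ∎

## 6. Lower bounds

We now establish the five negative entries of Table 1.

### 6.1. Elementary unification and unification with constants

Otop [Oto12] showed that decidability of unification with constants need not survive the addition of free function symbols. The following example shows the same for the unification type.

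Let $\mathcal K$ be the class of algebras with operations $0,f,r,s$ that satisfy

$$f(0)=0,\qquad r(0,y)=0,\qquad r(f(x),y)=r(x,y),$$

and in which $s(a,b,u,v)$ equals $u$ if $a=b$ and $v$ otherwise. Let $\mathsf S$ be the set of identities valid in $\mathcal K$.

**Theorem 6.1.** *For both preorders, $\mathsf S$ is unitary for elementary unification and for unification with constants. After adding one free unary symbol $g$, the equation $r(x,g(x))=0$ has type zero for both preorders.*

*Proof.* The first claim follows from Burris's argument for discriminator varieties [Bur92]. A solvable problem $\{\ell_1=r_1,\dots,\ell_n=r_n\}$ has a variable-free unifier $\theta_0$. Nesting $s$, define $\sigma(x)$ for each unknown $x$ as the term "if all equations hold, then $x$, else $\theta_0(x)$". Evaluation in $\mathcal K$ shows that $\sigma$ is a unifier and that $\theta\sigma\approx\theta$ for every unifier $\theta$.

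For the second claim, put

$$\rho_n:=\{x\mapsto s(f^n(x),0,x,0)\}.$$

We have $f^n(\rho_n(x))\approx0$, so $\rho_n$ is a unifier. Whenever $f^n(\theta(x))\approx0$, we have $\theta\rho_n\approx\theta$ on all variables. In particular, $\rho_{n+1}\le^V\rho_n$. The converse fails even on $\{x\}$, since $f^n(\rho_{n+1}(x))\not\approx0$. To see this, evaluate at $x=n+1$ in $\mathbb N$, with $f$ the predecessor function and $r$ constantly $0$.

It remains to show that this strictly descending chain is complete. Let $\theta$ be a unifier. By Lemma 2.1(3), $g(\theta(x))$ is a generator of the $\mathsf S$-reduct that lies outside the support of $\theta(x)$. So $\theta(x)$ is represented in this reduct by a term $t(\bar z)$ such that $r(t(\bar z),z)=0$ is valid in $\mathcal K$, where $z$ is not among $\bar z$. We claim that $f^n(t)=0$ is valid in $\mathcal K$ for some $n$, which gives $\rho_n\le^V\theta$.

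Otherwise, compactness yields $A\in\mathcal K$ and a value $u$ of $t$ in $A$ with $f^n(u)\ne0$ for all $n$. Add a new element $\infty$ with $f(\infty)=\infty$ and $r(\infty,v)=\infty$. Put $r(v,\infty)=0$ if $f^n(v)=0$ for some $n$, and $r(v,\infty)=\infty$ otherwise. With $s$ extended as prescribed, this is an algebra in $\mathcal K$ that contains $A$. But $r(u,\infty)\ne0$, a contradiction. ∎

Since the free theory on $g$ is unitary in all senses, this settles the first two rows of Table 1.

### 6.2. General unification in the unrestricted setting

Let $\mathsf P:=\{\pi_1(\langle x,y\rangle)\approx x,\ \pi_2(\langle x,y\rangle)\approx y\}$ be the theory of pairing.

**Theorem 6.2.** *In every theory containing $\mathsf P$, the restricted and unrestricted types of each problem coincide. For general unification under the unrestricted preorder, $\mathsf P$ is finitary and $\mathcal{EL}$ is infinitary, but $\mathcal{EL}\cup\mathsf P$ has type zero.*

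*Proof.* Let $X=\operatorname{Var}(\Gamma)$, which we may assume to be non-empty, and fix $x\in X$. Let $\sigma$ be a unifier whose values on $X$ use only the variables $v_0,\dots,v_n$. Replacing each $v_k$ by $\pi_1\pi_2^k(x)$ gives a unifier that lives on $X$. The substitution

$$x\mapsto\langle v_0,\langle v_1,\dots\langle v_n,v_n\rangle\dots\rangle\rangle$$

takes this unifier back to $\sigma$ on $X$. So Lemma 3.1 proves the first claim.

Read from left to right, $\mathsf P$ is a convergent rewrite system whose right-hand sides are variables. Basic narrowing therefore terminates and yields finite restricted complete sets, also with free symbols [Hul80]. By the first claim, $\mathsf P$ is finitary for the unrestricted preorder as well.

Both $\mathcal{EL}$ and $\mathcal{EL}\cup\mathsf P$ have restricted general type zero by Theorem 4.5. The first claim transfers this to the unrestricted type of $\mathcal{EL}\cup\mathsf P$. The unrestricted general type of $\mathcal{EL}$ is not zero by Theorem 5.8. It is not finitary either, since unrestricted complete sets are restricted complete. ∎

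Even the classical combination theorem for finitary theories fails. Let $\mathsf T:=\{g(h(x))\approx k(h(x))\}$, where $g,h,k$ are unary.

**Theorem 6.3.** *For general unification under the unrestricted preorder, $\mathsf T$ is unitary and $\mathsf B$ is finitary, but $\mathsf T\cup\mathsf B$ is not finitary.*

*Proof.* For $\mathsf B$, this is Corollary 5.2.

Modulo $\mathsf T$, equal terms have equal size, and terms with the same root are equal iff their arguments are. Terms with different roots are equal only in one case: $g(s)\approx k(t)$ holds iff $s\approx t$ and $s$ has root $h$.

So run syntactic unification with one extra rule, which replaces $g(s)=k(t)$ by $s=t$ and marks $s$ as needing root $h$. Apply the resulting idempotent substitution to the marked terms. If one of them is a non-variable term with another root, there is no unifier. Otherwise, instantiate each marked variable $y$ by $h(y)$. The result is a most general unifier that lives on the variables of the problem, and Lemma 3.1 applies.

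In $\mathsf T\cup\mathsf B$, consider the equation

$$g(x\wedge y)=k(x\wedge y),$$

where Boolean connectives abbreviate ring terms. Suppose that it has a finite unrestricted complete set, all of whose members live on the finite set $W\supseteq\{x,y\}$. Take distinct variables $p,a,b\notin W$ and put

$$\theta:=\{x\mapsto h(p)\vee a,\ \ y\mapsto h(p)\vee(b\wedge\neg a)\}.$$

Then $\theta(x\wedge y)\approx h(p)$, so $\theta$ is a unifier. Hence $\lambda\sigma\approx\theta$ for some member $\sigma$ of the complete set and some $\lambda$.

The $\mathsf T$-reduct of $F$ is free by Lemma 2.1. So $h$ is injective, and $\sigma(x\wedge y)\approx h(t)$ for some $t$. We may assume that $t$ is a term over $W$, by replacing its other variables with $x$. Injectivity of $h$ gives $\lambda(t)\approx p$.

Evaluate in the two-element Boolean ring, with $g,h,k$ and all free symbols constantly $0$. The tuple $((\sigma(w))_{w\in W},t)$ depends only on $W$, so it takes at most $2^{|W|}$ values. Its instance $((\theta(w))_{w\in W},p)$ takes $3\cdot2^{|W|-2}\cdot2>2^{|W|}$ values, since $(\theta(x),\theta(y))$ takes three values independently of the other entries. This is a contradiction. ∎

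## 7. Conclusion

### 7.1. Our results

For general unification under the restricted preorder, the type of a disjoint union is determined by the types of its components, and these equal their types for linear constant restrictions. None of the other five notions of type is modular. Under the unrestricted preorder, unions remain finitary if the components have finite complete sets of retractive solutions, and they avoid type zero if the components are tame.

### 7.2. Discussion

Baader and Fernández Gil recommend the restricted preorder on practical grounds. Modularity gives a structural reason for the same choice. For regular theories, Lemma 5.3 shows that the unrestricted preorder bounds the number of variables available to a more general unifier. Another component can remove such a bound (Theorem 6.2), and two components that need no fresh variables separately can need them together (Theorem 6.3).

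### 7.3. Future and related work

We have not separated unitary from finitary in Theorem 4.5. For the comparison with lcr types, this is unavoidable: $\mathsf B$ is unitary for lcr problems, but with free symbols $f,a,b$ the equation $f(x)\wedge f(y)=f(a)\wedge f(b)$ has two minimal unifiers.

We do not know whether Corollary 4.8 extends to all components whose minimal complete sets can be enumerated. We also leave open whether a disjoint union of arbitrary regular theories avoids unrestricted general type zero whenever its components do. Theorem 6.2 does not decide this, since $\mathsf P$ is not regular.
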